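# Twisted triangles: a one-page proof that an approximation of a Cayley graph need not be labellable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timár proved that finite graphs can converge locally to a Cayley graph although no labelling of them converges to the Cayley diagram. His proof rests on Bollobás's theorem about the independence ratio of cubic graphs of large girth. We give a one-page proof that uses no outside theorem. The group is the direct product of a free group with $\mathbb Z_3$, and the only estimate is a union bound over fair coin tosses. The proof also gives a stronger conclusion: every labelling can be forced to fail, already at radius 2, at all but an arbitrarily small fraction of the vertices.

## 1. The theorem and its background

A *diagram* is a graph whose edges are oriented and labelled. The *Cayley diagram* $\tilde G$ of a group with a given finite generating set has an arrow $g\to ga$ labelled $a$ for every element $g$ and generator $a$. Forgetting orientations and labels gives the *Cayley graph* $G$.

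The *$r$-ball* of a vertex is the rooted graph, or diagram, induced on the vertices at distance at most $r$ from it. Distances ignore orientations. A sequence of finite graphs *converges* to $G$ (weakly, or in the Benjamini–Schramm sense) if, for every $r$, the fraction of vertices whose $r$-ball is isomorphic to that of $G$ tends to 1. Convergence of diagrams to $\tilde G$ is defined in the same way, with isomorphisms that preserve orientations and labels.

Answering a question of Lyons, Timár proved the following as the main theorem of [T].

**Theorem 1 (Timár).** *There are a Cayley diagram $\tilde G$ and finite graphs $G_n$ converging to its Cayley graph $G$ such that no sequence of diagrams with underlying graphs $G_n$ converges to $\tilde G$.*

### Previous work

The simplest proof I know of is Timár's own. It takes $G_n=H_n\,\square\, C_4$, where $\square$ is the Cartesian product, and it has three ingredients:

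1. Bollobás's theorem [B], proved using random regular graphs, that there are cubic graphs $H_n$ with girth tending to infinity and independence ratio bounded away from $1/2$.
2. A group with four generators and seven relators, whose Cayley graph is identified as the product of the cubic tree with $C_4$.
3. An analysis of labelled isomorphisms of balls of radius at least 4. This shows that a nearly correct labelling would nearly cover $H_n$ by two independent sets.

With the constant quoted in [T], at most $12/13$ of the vertices can have a correctly labelled 4-ball.

There are related results in descriptive combinatorics. Weilacher [W] showed that $\mathbb Z_3\times\mathbb Z$ and $\mathbb Z_3\rtimes\mathbb Z$ have isomorphic Cayley graphs but shift graphs with different Borel chromatic numbers. Thornton [Th] gave Cayley graphs with no approximate factor-of-iid Cayley diagram. The latter statement concerns labellings produced by local random rules, whereas Theorem 1 must exclude all labellings of the given finite graphs.

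### What is new

Let $F_k$ be the free group on $a_1,\dots,a_k$, and let $T$ be its Cayley graph, the $2k$-regular tree. From now on, $\tilde G$ is the standard Cayley diagram of $F_k\times\mathbb Z_3$. Its arrows are
$$(g,i)\xrightarrow{\;a_j\;}(ga_j,i),\qquad (g,i)\xrightarrow{\;c\;}(g,i+1),$$
so $G=T\,\square\, K_3$. Call a vertex of a diagram *good* if its 2-ball is isomorphic to that of $\tilde G$ as a rooted directed graph. The labels need not match.

**Theorem 2.** *Let $k\ge 3$. For every $r\ge1$ there is a finite graph $G_r$ such that*

*(a) every $r$-ball of $G_r$ is isomorphic to the $r$-ball of $G$;*

*(b) in every diagram with underlying graph $G_r$, the fraction of good vertices is at most $2/k$.*

Theorem 1 follows by taking $k=3$. Indeed, $G_r\to G$ by (a). In a sequence of diagrams converging to $\tilde G$, the fraction of good vertices tends to 1, and (b) forbids this.

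## 2. Proof of Theorem 2

**Step 1: a base graph.** Let $H=(V,E)$ be any finite $2k$-regular graph with no cycle of length at most $2r+1$. Its $r$-balls are isomorphic to those of $T$. Put $N=|V|$.

For completeness, here is the standard construction. Let $B\subset F_k$ be the set of reduced words of length at most $2r+1$. Right multiplication by $a_j$ is a partial injection from $B$ to $B$. Extend it to a permutation $\alpha_j$ of $B$, acting on the right. For each nonempty $w\in B$, the permutation $w(\alpha_1,\dots,\alpha_k)$ sends the empty word to $w$, so it is not the identity. Hence the Cayley graph of the finite group $\langle\alpha_1,\dots,\alpha_k\rangle$ serves as $H$.

**Step 2: twisting is locally invisible.** Given signs $s:E\to\{\pm1\}$, define a graph $H_s$ on $V\times\mathbb Z_3$ as follows. Make each set $\Delta_v=\{v\}\times\mathbb Z_3$ a triangle. For each edge $uv\in E$, join $\Delta_u$ to $\Delta_v$ by the perfect matching
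$$(u,i)\sim(v,\,s(uv)\,i),\qquad i\in\mathbb Z_3 .$$
This rule is symmetric in $u$ and $v$.

Every $H_s$ satisfies (a). To see this, let $U$ be the $r$-ball of $u$ in $H$, which is a tree. For $v\in U$, let $\tau(v)$ be the product of the signs on the path in $U$ from $u$ to $v$. Then $(v,i)\mapsto(v,\tau(v)i)$ is an isomorphism from the subgraph of $H_s$ induced on $U\times\mathbb Z_3$ onto $U\,\square\, K_3$. This subgraph contains the $r$-ball of each vertex of $\Delta_u$, so these balls are isomorphic to those of $T\,\square\,K_3$.

**Step 3: good vertices determine signs.** The only triangles of $G$ are the sets $\{g\}\times\mathbb Z_3$. So $\tilde G$ has the following property.

> $(*)$ Every triangle is a directed cycle, and a perfect matching between two disjoint triangles carries the direction of one to the direction of the other.

Consider any diagram on $H_s$. Let $W$ be the set of $u\in V$ such that $\Delta_u$ contains a good vertex. The fraction of good vertices is at most $|W|/N$. For $v\in V$, put $\sigma(v)=1$ if $\Delta_v$ is directed $0\to1\to2\to0$, and $\sigma(v)=-1$ otherwise.

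If $u\in W$ and $uv\in E$, then $\Delta_u$ and $\Delta_v$ both lie in the 2-ball of a good vertex, so $(*)$ applies to them. The map $i\mapsto i$ preserves the cyclic order of $\mathbb Z_3$, and $i\mapsto -i$ reverses it. Therefore
$$s(uv)=\sigma(u)\sigma(v)\quad\text{for every edge $uv$ with an endpoint in $W$.}\tag{1}$$

**Step 4: toss coins.** Choose the signs $s(uv)$ independently and uniformly. There are $4^N$ pairs $(W,\sigma)$ with $W\subseteq V$ and $\sigma:V\to\{\pm1\}$. Fix one with $|W|>2N/k$. Since $H$ is $2k$-regular, at least $k|W|>2N$ edges have an endpoint in $W$. So this pair satisfies (1) with probability less than $2^{-2N}=4^{-N}$.

By the union bound, there is an $s$ for which no pair with $|W|>2N/k$ satisfies (1). Put $G_r=H_s$. By Step 3, every diagram on $G_r$ has $|W|/N\le 2/k$, which proves (b). $\qquad\blacksquare$

## 3. Why the proof is simpler

In Timár's construction, a single graph $H_n$ must both have large girth and be far from bipartite. Bollobás's theorem supplies the two properties together.

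Here the two jobs are separated. The base graph only needs large girth, and it may even be bipartite. The obstruction lies in the signs. Every choice of signs gives exactly the right balls, so the signs can be independent coin tosses. There is no random regular graph to analyse, no conditioning on short cycles, and no asymptotic estimate. If we instead fixed $s\equiv-1$, then (1) would ask for a nearly proper 2-colouring of $H$, and we would again need a result like Bollobás's.

The other two ingredients also disappear. The group is a direct product with its standard generators, so there is no presentation to verify. The triangles can be recognised in the unlabelled graph, so the observation $(*)$ replaces the analysis of isomorphisms of balls.

**Sources of the ideas.** Multiplying a tree by a short cycle and reading a two-valued orientation from the labelling is Timár's idea [T]. Triangles twisted by $i\mapsto-i$ appear in [W]. Step 1 is Schreier's classical proof that free groups are residually finite. Step 4 is a crude form of the standard count showing that some signing of a graph is far from balanced; see [AACE] and [SZ]. The contribution here is to twist the product independently on each edge, which reduces Theorem 1 to that count.

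## 4. Smaller degrees

This section is not needed for Theorem 1. We took $k\ge3$ only so that the crudest count would suffice.

**The group $F_2\times\mathbb Z_3$.** Steps 1–3 hold for $k=2$. In Step 4, use (1) only on edges with both endpoints in $W$. Then only the $3^N$ pairs $(W,\sigma|_W)$ matter. If $|W|\ge 9N/10$, there are at least $2N-4N/10=8N/5$ such edges. Since
$$3^N\,2^{-8N/5}=(243/256)^{N/5}<1,$$
Theorem 2 holds for $k=2$ with $9/10$ in place of $2/k$.

**Degree 5, as in Timár's example.** Replace $F_k$ by $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$, so that $T$ is the cubic tree. As in [T], edges labelled by involutions are oriented both ways. In Step 1, extend each of the three partial involutions by fixed points; this gives a cubic $H$. Steps 2 and 3 are unchanged.

The number of sets $W$ with $|W|\ge 19N/20$ is at most $2^{h(1/20)N}<2^{0.3N}$, where $h$ is the binary entropy function. Each such set meets at least $3|W|/2>1.4N$ edges. The union bound is therefore less than $2^{N+0.3N-1.4N}<1$. So the conclusion of Theorem 2 holds for this 5-regular Cayley graph, with $19/20$ in place of $2/k$.
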